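\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\def\k{{\Bbbk}}
\def\l{{\lambda}}
\def\sl{\mathfrak{sl}}
\def\g{\mathfrak{g}}
\def\O{{\mathcal O}}
\def\K{{\mathcal K}}
\def\sT{{\mathcal T}}
\def\1{{\mathbf 1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title{Braiding via minimal complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

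\begin{abstract}
We give a short proof of the theorem of Cautis and Kamnitzer that a geometric categorical action of a simply-laced Kac-Moody algebra induces an action of its braid group. The braid relations are deduced formally from the invertibility of the Rickard complexes, which is a statement about $\sl_2$, and from Lusztig's formulas in the Grothendieck group. The argument computes no Ext groups between kernels and never examines a differential. It also shows that two of the deformation axioms can be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $D(Y)$ be the bounded derived category of coherent sheaves on a smooth variety $Y$. Many of the known symmetries of such categories come in braid group actions. Seidel-Thomas \cite{ST} obtained such actions from configurations of spherical objects, and Khovanov-Thomas \cite{KT} constructed one on the cotangent bundle of the full flag variety.

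Categorical Lie algebra actions give a common source for these examples. Chuang-Rouquier \cite{CR} attached to a categorical $\sl_2$ action a complex of functors, the Rickard complex, and proved that it gives a derived equivalence. Cautis-Kamnitzer-Licata \cite{CKL1, CKL2} carried this over to coherent sheaves. Cautis-Kamnitzer \cite{CK} then defined geometric categorical $\g$ actions for any simply-laced Kac-Moody algebra $\g$. Such an action has one equivalence $\sT_i$ for each vertex of the Dynkin diagram, and their main theorem says that the $\sT_i$ satisfy the braid relations.

The heart of their proof is to identify $\sT_i * \E_j * \sT_i^{-1}$ with the cone of a particular map $\E_i * \E_j[-1] \to \E_j * \E_i$. For this they compute Ext groups between products of divided powers, use a deformation of the cone to find the ranks of various induced maps, and then follow the resulting cancellations through the Rickard complex term by term. Later work on Rickard complexes, such as \cite{C, CLS, HLLY}, quotes their theorem. The same cone is studied diagrammatically by Abram, Lamberto-Egan, Lauda and Rose \cite{ALLR}, and Lan \cite{La} proves an analogous identification for mixed Hodge modules on quiver spaces. An independent proof by Rouquier is mentioned in \cite{CK}; we have not seen it.

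In this paper we show that none of these calculations is needed. Let $\Theta_i$ be the Rickard complex at the vertex $i$ and let $j$ be a neighbour of $i$. As in \cite{CK}, the braid relation is deduced from an isomorphism
$$\Theta_j \E_i \Theta_j^{-1} \simeq \Theta_i^{-1} \E_j \Theta_i.$$
We prove it by \emph{bounding the length} of the two sides. An adjunction argument shows that each is homotopy equivalent to a complex with two terms. Each is conjugate to a complex with one term, so it has no self-extensions. Finally, a two-term complex without self-extensions is determined by its class in the Grothendieck group, and the two classes agree by a formula of Lusztig.

The two tools are borrowed from the representation theory of groups and algebras. The adjunction argument (Lemma \ref{lem:ends}) is a version of Higman's criterion for relative projectivity \cite{H}. The statement on two-term complexes (Lemma \ref{lem:rigid}) is the open orbit argument of Voigt, in the form used by Dehy-Keller \cite[Section 2]{DK}. Working downwards from the highest weight goes back to \cite{CR}. What is new, as far as we know, is the use of these tools to prove the braid relation.

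Like \cite{CK}, we take the theory of $\sl_2$ actions as known. Where they quote the invertibility of the kernel $\sT_i$, we quote the invertibility of the complex $\Theta_i$ up to homotopy (Theorem \ref{thm:inv}). We use the definitions of \cite{CK} but none of its results.

\section{Definitions and Main Results}

Here we recall what is needed about geometric categorical actions and Rickard complexes. We then state the main theorem (Theorem \ref{thm:main}) and the formal statement behind it (Theorem \ref{thm:formal}).

\subsection{Notation}

The ground field $\k$ is arbitrary. Let $\g$ be a simply-laced Kac-Moody algebra, with set of vertices $I$, weight lattice $X$, simple roots $\alpha_i$ and braid group $B_\g$. The invariant form satisfies $\la \alpha_i, \alpha_i \ra = 2$, and for $i \ne j$ the number $\la \alpha_i, \alpha_j \ra$ is $-1$ if $i,j$ are joined by an edge and $0$ otherwise. We put $\l_i = \la \l, \alpha_i \ra$ and $s_i \l = \l - \l_i \alpha_i$.

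A kernel from $Y$ to $Y'$ is an object of $D(Y \times Y')$ with support proper over both factors. Kernels compose by $Q * P = \pi_{13*}(\pi_{12}^* P \otimes \pi_{23}^* Q)$, which we often shorten to $QP$. The right adjoint of $P$ is $P_R = P^\vee \otimes \omega_Y[\dim Y]$.

We write $[n]_q$ and $\qbin{n}{r}$ for the symmetric quantum integers and binomial coefficients. For $0 \le r \le n$ the highest power of $q$ in $\qbin{n}{r}$ is $q^{r(n-r)}$. In an additive category with a grading shift $\la 1 \ra$, and for $f = \sum_k f_k q^k \in \mathbb{N}[q,q^{-1}]$, we put $f \cdot M = \bigoplus_k M \la k \ra^{\oplus f_k}$.

\subsection{Geometric categorical $\g$ actions}

By a {\bf naive $\g$ action} we mean a graded additive $\k$-linear 2-category $\K$ with objects $\l \in X$, identity 1-morphisms $\1_\l$, and 1-morphisms
$$\E_i^{(r)} \1_\l : \l \to \l + r\alpha_i, \qquad \F_i^{(r)} \1_\l : \l \to \l - r\alpha_i$$
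which satisfy the conditions below. Divided powers with $r=0$ are identities, those with $r<0$ are zero, and the superscript $(1)$ is omitted.

\begin{enumerate}
\item[(A1)] The categories $\K(\l,\mu)$ of 1-morphisms are idempotent complete and have finite dimensional $\Hom$ spaces. If $M \cong M \la k \ra$ with $k \ne 0$ then $M = 0$.
\item[(A2)] For all $\l$ and $i$ we have $\1_{\l + n\alpha_i} = 0$ when $|n| \gg 0$.
\item[(A3)] The right and left adjoints of $\E_i^{(r)} \1_\l$ are $\1_\l \F_i^{(r)} \la r(\l_i + r) \ra$ and $\1_\l \F_i^{(r)} \la -r(\l_i + r) \ra$.
\item[(A4)] We have $\E_i \E_i^{(r)} \cong [r+1]_q \cdot \E_i^{(r+1)}$ and
\begin{align*}
\E_i \F_i \1_\l &\cong \F_i \E_i \1_\l \oplus [\l_i]_q \cdot \1_\l && \text{if } \l_i \ge 0, \\
\F_i \E_i \1_\l &\cong \E_i \F_i \1_\l \oplus [-\l_i]_q \cdot \1_\l && \text{if } \l_i \le 0.
\end{align*}
\item[(A5)] If $i \ne j$ then $\F_i \E_j \cong \E_j \F_i$. Moreover $\E_i \E_j \E_i \cong \E_i^{(2)} \E_j \oplus \E_j \E_i^{(2)}$ if $i,j$ are joined, and $\E_i \E_j \cong \E_j \E_i$ if they are not.
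\end{enumerate}

A {\bf geometric categorical $\g$ action} \cite[Section 2.2]{CK} is given by smooth varieties $Y(\l)$, kernels $\E_i^{(r)}, \F_i^{(r)}$ between them, and deformations of the $Y(\l)$, subject to eleven conditions. The first seven say that along each $\alpha_i$-string of weights these data form a geometric categorical $\sl_2$ action in the sense of \cite{CKL1}. Conditions (viii) and (ix) are (A5). Conditions (x) and (xi) ask that $\E_i$ and the cone from the introduction deform in certain directions, and we will not use them. As in \cite{CK}, actions are assumed to be integrable, which is (A2).

A geometric action gives a naive one. Let $\K(\l,\mu)$ be the category of kernels from $Y(\l)$ to $Y(\mu)$, with $\la 1 \ra = [1]$. Then (A3) is one of the axioms of a geometric $\sl_2$ action, and (A4) is part of \cite[Theorem 2.5]{CKL1}, which is proved at the level of kernels. For (A1), bounded derived categories are idempotent complete \cite[Corollary 2.10]{BS}, and a non-zero bounded complex is not isomorphic to a non-trivial shift of itself. Lastly, $\Hom(P,Q) = \Hom(\O_{Y(\l)}, \pi_{1*}(P^\vee \otimes Q))$ is a $\Hom$ space in $D(Y(\l))$, and these are finite dimensional by the first axiom.

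\subsection{Equivalences via Rickard complexes}\label{sec:rickard}

All complexes of 1-morphisms are bounded and homologically indexed, and they are composed by taking total complexes. We write $\Sigma$ for the shift which raises homological degree by one, and $\simeq$ for homotopy equivalence. A $\Hom$ between complexes is taken in the homotopy category. A complex is {\bf invertible} if it has a two-sided inverse up to $\simeq$. These notions use only the additive structure of $\K$. In particular $\Sigma$ is different from $\la 1 \ra$, even in the geometric case.

Now consider a geometric action. For $\l_i \ge 0$ the {\bf Rickard complex} is
\begin{equation}\label{eq:rickard}
\dots \to \F_i^{(\l_i+2)} \E_i^{(2)} \1_\l \la -2 \ra \to \F_i^{(\l_i+1)} \E_i \1_\l \la -1 \ra \to \F_i^{(\l_i)} \1_\l,
\end{equation}
with the last term in degree zero. The differential includes $\F_i^{(a)} \E_i^{(b)}$ into a shift of $\F_i^{(a-1)} \F_i \E_i \E_i^{(b-1)}$ as the lowest summand and then applies the counit. For $\l_i < 0$ one exchanges $\E_i$ with $\F_i$ and $\l_i$ with $-\l_i$. We need one fact about these complexes.

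\begin{Theorem}[Chuang-Rouquier, Rouquier, Vera]\label{thm:inv}
The Rickard complexes are invertible.
\end{Theorem}

Precisely, \cite[Theorem 2.5]{CKL1} constructs morphisms of kernels which make each $\alpha_i$-string into a representation of the 2-category of $\sl_2$ (see \cite[Remark 2.2]{CKL1} or \cite[Theorem 1.1]{CL}). In that 2-category, over any field, the Rickard complex is invertible up to homotopy \cite[Theorem 5.13]{V}; for integrable representations this goes back to \cite[Theorem 6.4]{CR} and \cite{R}. These sources write the differential using the unit, so their complex is the adjoint of (\ref{eq:rickard}), which does not affect invertibility. The case $\l_i < 0$ follows by exchanging $\E_i$ and $\F_i$. All of these results concern a single vertex.

A {\bf convolution} of a complex $C$ in a triangulated category is an object $B$ obtained as follows. One has objects $B_n$, zero for $n \ll 0$ and equal to $B$ for $n \gg 0$, and distinguished triangles
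\begin{equation}\label{eq:conv}
B_{n-1} \to B_n \to C_n[n] \to B_{n-1}[1]
\end{equation}
such that each composition $C_n[n] \to B_{n-1}[1] \to C_{n-1}[n]$ is, up to sign, the differential of $C$. By \cite{CKL2} the Rickard complex has a unique convolution, which is the kernel $\sT_i(\l)$ from $Y(\l)$ to $Y(s_i\l)$.

\subsection{The braid group action}

The following is \cite[Theorem 2.10]{CK}, with fewer hypotheses.

\begin{Theorem}\label{thm:main}
Consider a geometric categorical $\g$ action, not necessarily satisfying conditions (x) and (xi). The kernels $\sT_i$ are invertible and satisfy
\begin{align*}
\sT_i * \sT_j * \sT_i &\cong \sT_j * \sT_i * \sT_j && \text{if $i,j$ are joined,} \\
\sT_i * \sT_j &\cong \sT_j * \sT_i && \text{if they are not.}
\end{align*}
Thus $B_\g$ acts on $D(\sqcup_\l Y(\l))$, with the $i$th generator taking $D(Y(\l))$ to $D(Y(s_i\l))$.
\end{Theorem}

The $\k^\times$-equivariant version also holds (Remark \ref{rem:equiv}).

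We will deduce Theorem \ref{thm:main} from a statement about naive actions. A family of complexes $\Theta \1_\l : \l \to s_i\l$, one for each $\l \in X$, is {\bf of Rickard type at $i$} if each $\Theta \1_\l$ is invertible and its term in degree $b$ is isomorphic to
\begin{equation}\label{eq:terms}
\F_i^{(\l_i + b)} \E_i^{(b)} \1_\l \la -b \ra
\end{equation}
for all $b \in \Z$. Nothing else is assumed about the differentials.

\begin{Theorem}\label{thm:formal}
In a naive $\g$ action, suppose that $\Theta_i$ is of Rickard type at $i$ for each $i \in I$. Then $\Theta_i \Theta_j \Theta_i \simeq \Theta_j \Theta_i \Theta_j$ if $i,j$ are joined, and $\Theta_i \Theta_j \simeq \Theta_j \Theta_i$ if they are not.
\end{Theorem}

\section{Preliminaries}

Throughout this section $\K$ is a naive $\g$ action.

\subsection{Some general notions}

\subsubsection{Minimal complexes}
By (A1) the categories $\K(\l,\mu)$ are Krull-Schmidt. Their split Grothendieck groups are free $\Z[q,q^{-1}]$-modules, with $q$ acting by $\la 1 \ra$, and two 1-morphisms with the same class are isomorphic. The class of a complex is $[C] = \sum_n (-1)^n [C_n]$. It is multiplicative and invariant under homotopy equivalence.

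A map is {\bf radical} if none of its components between indecomposable summands is an isomorphism. Radical maps form an ideal. A complex is {\bf minimal} if its differentials are radical. We use two standard facts.

First, by Gaussian elimination, any complex is the direct sum of a minimal complex and of complexes $L \xrightarrow{\sim} L$. Second, a null-homotopic map between minimal complexes has radical components, since these have the form $dh + hd$. It follows that a homotopy equivalence between minimal complexes is an isomorphism, so we may speak of \emph{the} minimal complex of $C$. We say that $C$ {\bf lies in} a set of degrees if its minimal complex vanishes in all other degrees. A complex lying in one given degree is determined up to $\simeq$ by its class.

\subsubsection{Two-term complexes}
The last statement extends to two consecutive degrees, provided there are no self-extensions (compare \cite[Section 2]{DK}).

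\begin{Lemma}\label{lem:rigid}
Let $A$ and $B$ be complexes in $\K(\l,\mu)$ which lie in degrees $0,1$. If $[A] = [B]$ and $\Hom(A, \Sigma A) = 0 = \Hom(B, \Sigma B)$, then $A \simeq B$.
\end{Lemma}
\begin{proof}
Take $A$ and $B$ minimal. Then $A_0 \oplus B_1 \cong B_0 \oplus A_1$. After adding $B_1 \xrightarrow{\sim} B_1$ to $A$ and $A_1 \xrightarrow{\sim} A_1$ to $B$, the two complexes are given by maps $f, g : P \to Q$ between the same objects. The vanishing of $\Hom(A, \Sigma A)$ says that
$$\Hom(P,Q) = \End(Q) \circ f + f \circ \End(P).$$
In other words, the orbit map $(v,u) \mapsto v f u^{-1}$ from $\Aut(Q) \times \Aut(P)$ to $\Hom(P,Q)$ has surjective differential. So over an algebraic closure $\bar\k$ the orbit of $f$ is open. The same holds for $g$. Two non-empty open subsets of an affine space meet, so $f$ and $g$ are in the same orbit over $\bar\k$.

To descend to $\k$, apply $\Hom(P \oplus Q, -)$ and regard $f$ and $g$ as modules over the algebra of triangular $2 \times 2$ matrices with entries in $\End(P \oplus Q)$. By the Noether-Deuring theorem, finite dimensional modules which become isomorphic over $\bar\k$ are isomorphic.
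\end{proof}

\subsection{Some basic quantum group relations}

Let $V$ be the direct sum of the split Grothendieck groups of all the $\K(\l,\mu)$, tensored with $\mathbb{Q}(q)$. By (A2), (A4), (A5) and the adjoint relations, left multiplication makes $V$ an integrable $U_q(\g)$-module. Since 1-morphisms are determined by their classes, the usual identities between divided powers \cite[23.1.3]{Lu} give isomorphisms
\begin{gather}
\E_i^{(a)} \E_i^{(b)} \cong \qbin{a+b}{a} \cdot \E_i^{(a+b)}, \qquad \F_i^{(a)} \F_i^{(b)} \cong \qbin{a+b}{a} \cdot \F_i^{(a+b)}, \label{eq:EE} \\
\1_\nu \E_i^{(b)} \F_i^{(c)} \cong \bigoplus_{u \ge 0} \qbin{\nu_i + c - b}{u} \cdot \1_\nu \F_i^{(c-u)} \E_i^{(b-u)} \qquad \text{if } \nu_i + c - b \ge 0, \label{eq:EF}
\end{gather}
as well as $\E_j \F_i^{(c)} \cong \F_i^{(c)} \E_j$ for $j \ne i$.

Let $t_i$ be Lusztig's operator $T'_{i,-1}$ on $V$. By \cite[37.1.2, 37.1.3]{Lu} we have the following identities of operators, where $j \ne i$:
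\begin{align}
t_i F_i t_i^{-1} &= -E_i K_i, \label{eq:L1} \\
t_j E_i t_j^{-1} &= E_i && \text{if $i,j$ are not joined,} \label{eq:L2} \\
t_j E_i t_j^{-1} &= E_i E_j - q^{-1} E_j E_i = t_i^{-1} E_j t_i && \text{if $i,j$ are joined.} \label{eq:L3}
\end{align}
Here $K_i$ acts on the weight $\l$ by $q^{\l_i}$. The next lemma is well known. We include it to fix the conventions.

\begin{Lemma}\label{lem:class}
Let $\Theta$ be of Rickard type at $i$. Then $[\Theta]$ acts on $V$ by $t_i$, and $\Theta^{-1} \1_\mu$ is represented by a complex with $\F_i^{(c)} \E_i^{(c - \mu_i)} \1_\mu \la c \ra$ in degree $-c$.
\end{Lemma}
\begin{proof}
The space $V$ is spanned by vectors $F_i^{(p)} v$ with $E_i v = 0$, $K_i v = q^{p+h} v$ and $p,h \ge 0$. On such a vector, (\ref{eq:EE}) and (\ref{eq:EF}) give
$$[\Theta] F_i^{(p)} v = \sum_{b=0}^p (-q)^{-b} \qbin{h+b}{b} \qbin{h}{p-b} F_i^{(h)} v = (-1)^p q^{-p(h+1)} F_i^{(h)} v.$$
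The second equality is the $q$-Vandermonde identity \cite[1.3.1]{Lu} for $\qbin{-1}{p}$, with $-1 = (-h-1) + h$. The right side is $t_i F_i^{(p)} v$ by \cite[5.2.2]{Lu}.

The inverse of $\Theta$ is its right adjoint, which is formed by taking right adjoints termwise and negating degrees. By (A3), the right adjoint of $\F_i^{(a)} \E_i^{(b)} \1_\l \la -b \ra$ with $a = \l_i + b$ is $\F_i^{(b)} \E_i^{(a)} \la b \ra$, since the two factors contribute the opposite shifts $\la ab \ra$ and $\la -ab \ra$.
\end{proof}

\subsection{Induced 1-morphisms}\label{sec:induced}

Fix a vertex $i$ and write $\E, \F$ for $\E_i, \F_i$. We call a 1-morphism {\bf induced} if it is a direct summand of $\F M$ for some 1-morphism $M$. This property is preserved by direct sums, summands, grading shifts, and composition on the right with any 1-morphism. By (\ref{eq:EE}), $\F^{(a)}$ is induced for $a \ge 1$.

\begin{Lemma}\label{lem:word}
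Suppose that $a,b,c \ge 0$ and $b - a = \nu_i$. Then $\1_\nu \F^{(a)} \E^{(b)} \F^{(c)}$ is induced unless $a = 0$ and $c \le \nu_i$. In that case it is the direct sum of $\E^{(\nu_i - c)}$ and an induced 1-morphism.
\end{Lemma}
\begin{proof}
We may assume $a=0$, so that $b = \nu_i$. By (\ref{eq:EF}) the 1-morphism is $\bigoplus_u \qbin{c}{u} \cdot \F^{(c-u)} \E^{(\nu_i - u)}$. The summands with $u < c$ are induced. The summand with $u = c$ is $\E^{(\nu_i - c)}$, which is zero if $c > \nu_i$.
\end{proof}

The next lemma is our means of bounding the length of a complex. It says that an induced summand at either end of a minimal complex is detected by $\E$.

\begin{Lemma}\label{lem:ends}
Let $C$ be a minimal complex, and let $n$ be the largest or the smallest degree with $C_n \ne 0$. If $C_n$ has a non-zero induced summand, then the minimal complex of $\E C$ is non-zero in degree $n$.
\end{Lemma}
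\begin{proof}
Let $L \ne 0$ be a summand of both $C_n$ and $\F M$. If $n$ is the largest degree, then projection followed by inclusion, $C_n \to L \to \F M$, defines a chain map $C \to \Sigma^n \F M$. Its component is not radical, so it is not null-homotopic. By adjunction, $\Hom(\E C, \Sigma^n M \la k \ra) \ne 0$ for some $k$. This is impossible if $\E C$ is homotopy equivalent to a complex which vanishes in degree $n$.

If $n$ is the smallest degree, then $\F M \to L \to C_n$ defines in the same way a non-zero element of $\Hom(\Sigma^n \F M, C)$. The other adjunction gives $\Hom(\Sigma^n M \la k \ra, \E C) \ne 0$ for some $k$, with the same conclusion.
\end{proof}

\section{Proof of Main Theorem \ref{thm:main}}

Steps 1 to 4 take place in a naive $\g$ action and prove Theorem \ref{thm:formal}. Step 1 moves $\E_i$ and $\F_i$ past $\Theta_i$. Step 2 uses this to bound the length of the conjugates of $\E_j$. Step 3 identifies these conjugates from their classes, and Step 4 deduces the braid relations for complexes. Geometry appears only in Step 5, where we pass to convolutions.

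In Steps 1 and 2 we keep the notation of section \ref{sec:induced}. We write $A \sim B$ if, at each weight, $A \simeq B \la k \ra$ for some $k$. Both steps argue by descending induction on the target weight $\nu$ along an $\alpha_i$-string. These inductions start because $\1_\nu = 0$ far enough up the string.

\subsection{Step 1: Calculation of $\Theta \F \Theta^{-1}$}

For the Rickard complex itself the following relation is known \cite[Theorem 1.3]{V}. We show that it follows from invertibility.

\begin{Proposition}\label{prop:step1}
Let $\Theta$ be of Rickard type at $i$ and let $\Phi$ be $\Theta$ or $\Theta^{-1}$. Then $\Phi \F \sim \Sigma \E \Phi$ and $\F \Phi \sim \Sigma \Phi \E$.
\end{Proposition}
\begin{proof}
Put $A^p = \Theta \F^{(p)} \Theta^{-1}$. It suffices to prove that $A^1 \sim \Sigma \E$. Indeed, taking right adjoints then gives $\Theta \E \Theta^{-1} \sim \Sigma^{-1} \F$, and the four relations in the statement are rearrangements of these two.

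We prove by descending induction on $\nu$ that
\begin{equation}\label{eq:claim}
\1_\nu A^p \text{ lies in degree } p, \text{ for all } p \ge 1.
\end{equation}
For any given $\nu$ this implies $\1_\nu A^1 \sim \Sigma \1_\nu \E$, by comparing classes using (\ref{eq:L1}). So if (\ref{eq:claim}) holds for $\nu + \alpha_i$, then
$$\Sigma \E \1_\nu A^p \sim \1_{\nu + \alpha_i} A^1 A^p \simeq [p+1]_q \cdot \1_{\nu + \alpha_i} A^{p+1},$$
and therefore $\E \1_\nu A^p$ lies in degree $p$.

Next we list the terms of $\1_\nu A^p$. By Lemma \ref{lem:class} they are sums of the 1-morphisms
$$\F^{(a)} \E^{(b)} \F^{(p)} \F^{(c)} \E^{(d)} \la c - b \ra, \qquad b - a = \nu_i, \quad c - d = \nu_i - 2p,$$
with $a,b,c,d \ge 0$, placed in degree $b - c$. By (\ref{eq:EE}) and Lemma \ref{lem:word}, such a 1-morphism is induced unless $a = 0$ and $d \le p$. In that case it has degree $2p - d$, and it is the sum of an induced 1-morphism and
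$$f_d \cdot \E^{(p)}, \qquad \text{where } f_d = q^{d - 2p} \qbin{c+p}{p} \qbin{p}{d}.$$
If any $d \le p$ occurs here then so does $d = p$. The highest power of $q$ in $f_d$ has exponent
\begin{equation}\label{eq:exponent}
d - 2p + pc + d(p-d) = d(2p + 1 - d) + p(\nu_i - 2p - 2),
\end{equation}
which is strictly increasing in $d$ for $0 \le d \le p$.

Let $C$ be the minimal complex of $\1_\nu A^p$, which we may assume is non-zero. Its terms in degrees below $p$ are induced, so they vanish by Lemma \ref{lem:ends}. Suppose that its largest non-zero degree is $n > p$, and let $L$ be an indecomposable summand of $C_n$. By Lemma \ref{lem:ends} again, $L$ is not induced. So shifts of $L$ occur in the terms of $\1_\nu A^p$ only inside the summands $f_d \cdot \E^{(p)}$.

Let $L \la k \ra$ be the shift which occurs with $k$ largest. By (\ref{eq:exponent}) it occurs only for $d = p$, that is, only in degree $p$. Gaussian elimination removes summands in pairs from adjacent degrees, so $L \la k \ra$ is a summand of $C_p$. Projecting from the top term of $C \la k \ra$ and including into the bottom term of $C$ gives a chain map
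$$C \la k \ra \to \Sigma^n L \la k \ra \to \Sigma^{n-p} C.$$
Its component is not radical, so it is not null-homotopic. But conjugation by $\Theta$ is an equivalence of homotopy categories, and hence
$$\Hom(C \la k \ra, \Sigma^{n-p} C) \cong \Hom(\F^{(p)} \la k \ra, \Sigma^{n-p} \F^{(p)}) = 0.$$
This contradiction proves (\ref{eq:claim}).
\end{proof}

\begin{Example}
Suppose that the non-zero weights in the string have $\l_i \in \{-2,0,2\}$, as for a spherical twist. If $\nu_i = 2$ then $\1_\nu A^1$ has the form $\E \la -2 \ra \to \E \la -2 \ra \oplus \E$, in degrees $2$ and $1$. The summand $\E$ has nothing to cancel against. The two copies of $\E \la -2 \ra$ must then cancel, or else the complex would have a self-extension.
\end{Example}

\subsection{Step 2: Bounding the length of $\Theta^{\pm 1} \E_j \Theta^{\mp 1}$}

Let $G$ be either the identity, in which case we put $m = 0$, or $\E_j$ with $j \ne i$, in which case we put $m = -\la \alpha_i, \alpha_j \ra$. Thus $G$ commutes with the $\F^{(c)}$ and lowers $\l_i$ by $m \in \{0,1\}$.

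\begin{Proposition}\label{prop:step2}
If $\Theta$ and $\Theta'$ are of Rickard type at $i$, then $\Theta G \Theta'^{-1}$ and $\Theta^{-1} G \Theta'$ lie in degrees $0, \dots, m$.
\end{Proposition}
\begin{proof}
Let $A = \Phi G \Phi'$ be either complex. By Proposition \ref{prop:step1},
$$\Sigma \E A \sim \Phi \F G \Phi' \cong \Phi G \F \Phi' \sim \Sigma A \E.$$
So by descending induction on $\nu$ we may assume that $\E \1_\nu A \sim \1_{\nu + \alpha_i} A \E$ lies in degrees $0, \dots, m$.

Up to grading shifts, the terms of $\1_\nu A$ are sums of the 1-morphisms
$$\F^{(a)} \E^{(b)} G \F^{(c)} \E^{(d)} \cong \F^{(a)} \E^{(b)} \F^{(c)} G \E^{(d)}, \qquad b - a = \nu_i, \quad c - d = \nu_i - m.$$
The degree of this summand is $b - c$ in the first complex and $d - a$ in the second. By Lemma \ref{lem:word} it is induced unless $a = 0$ and $0 \le d \le m$, and then its degree is $m - d$ or $d$ respectively. So outside degrees $0, \dots, m$ every term of $\1_\nu A$ is induced, and the same is true of its minimal complex. By Lemma \ref{lem:ends}, neither end of the minimal complex can be outside this range.
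\end{proof}

\subsection{Step 3: Proof that $\Theta_j \E_i \Theta_j^{-1} \simeq \Theta_i^{-1} \E_j \Theta_i$}

We now restore the subscripts and take $\Theta_i$ as in Theorem \ref{thm:formal}.

\begin{Proposition}\label{prop:step3}
Let $i \in I$.
\begin{enumerate}
\item Any two families of Rickard type at $i$ are homotopy equivalent.
\item If $j \ne i$ is not joined to $i$ then $\Theta_j \E_i \Theta_j^{-1} \simeq \E_i$.
\item If $j$ is joined to $i$ then $\Theta_j \E_i \Theta_j^{-1} \simeq \Theta_i^{-1} \E_j \Theta_i$.
\end{enumerate}
\end{Proposition}
\begin{proof}
(i) If $\Theta, \Theta'$ are two such families then $\Theta \Theta'^{-1}$ lies in degree $0$ by Proposition \ref{prop:step2}. It has the class of the identity, so it is homotopy equivalent to the identity.

(ii) The left side lies in degree $0$ by Proposition \ref{prop:step2}, and it has the class of $\E_i$ by (\ref{eq:L2}).

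(iii) Both sides lie in degrees $0,1$ by Proposition \ref{prop:step2}, and they have the same class by (\ref{eq:L3}). Each side $A$ is conjugate to a complex with a single term, so $\Hom(A, \Sigma A) = 0$. Now apply Lemma \ref{lem:rigid}.
\end{proof}

\subsection{Step 4: Proof of Theorem \ref{thm:formal}}

Let $i \ne j$. If $i,j$ are joined, put $W = \Theta_i \Theta_j$, $w = s_i s_j$ and $l = j$. If they are not, put $W = \Theta_j$, $w = s_j$ and $l = i$. In both cases we must show that $W \Theta_i W^{-1} \simeq \Theta_l$.

The complex $W$ takes the weight $\l$ to $w\l$, and $(w\l)_l = \l_i$ because $w\alpha_i = \alpha_l$. By Proposition \ref{prop:step3} we have $W \E_i W^{-1} \simeq \E_l$. Taking right adjoints gives $W \F_i W^{-1} \simeq \F_l$, since the grading shifts in (A3) are the same on both sides. Hence
$$[a]_q! \, [b]_q! \cdot W \F_i^{(a)} \E_i^{(b)} W^{-1} \simeq \F_l^a \E_l^b \cong [a]_q! \, [b]_q! \cdot \F_l^{(a)} \E_l^{(b)}.$$
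So $W \F_i^{(a)} \E_i^{(b)} W^{-1}$ lies in degree $0$, and by comparing classes it is homotopy equivalent to $\F_l^{(a)} \E_l^{(b)}$. That is, conjugation by $W$ takes the term $(\Theta_i)_b$ to the term $(\Theta_l)_b$.

Let $\Theta_i^{\le b}$ be the subcomplex formed by the terms of degree at most $b$. It is the cone of a map $\Sigma^{b-1} (\Theta_i)_b \to \Theta_i^{\le b-1}$. Suppose inductively that $W \Theta_i^{\le b-1} W^{-1}$ is homotopy equivalent to a complex $C$ with the same terms as $\Theta_l^{\le b-1}$. Conjugation is an exact functor of homotopy categories, so $W \Theta_i^{\le b} W^{-1}$ is homotopy equivalent to the cone of a chain map $\Sigma^{b-1} (\Theta_l)_b \to C$. This cone has the same terms as $\Theta_l^{\le b}$.

Taking $b$ large, we see that $W \Theta_i W^{-1}$ is homotopy equivalent to a complex with the same terms as $\Theta_l$. It is invertible, being a product of invertible complexes. So it is of Rickard type at $l$, and Proposition \ref{prop:step3}(i) gives $W \Theta_i W^{-1} \simeq \Theta_l$. This proves Theorem \ref{thm:formal}.

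\subsection{Step 5: Passing to convolutions}

Two standard facts carry relations between complexes over to their convolutions.

\begin{Lemma}\label{lem:product}
Let $B, B'$ be convolutions of composable complexes of kernels $C, C'$. Then $B' * B$ is a convolution of $C'C$, and $B_R$ is a convolution of the right adjoint of $C$.
\end{Lemma}
\begin{proof}
On a smooth variety, any object of the derived category is represented by a bounded complex of vector bundles, and any morphism into such a complex is represented by a chain map from another one. Building the $B_n$ in (\ref{eq:conv}) as mapping cones, we can therefore represent $B$ by a bounded complex of vector bundles of the form
$$P = \bigoplus_n P_n, \qquad \partial = \partial_0 + \partial_1 + \cdots, \qquad \partial_r(P_n) \subset P_{n-r}.$$
Here $(P_n, \partial_0)$ represents $C_n[n]$ and $\partial_1$ represents the differential of $C$. Conversely, any complex of this form is a convolution of $C$, with $B_n = \bigoplus_{k \le n} P_k$.

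This form is preserved by pullback, by tensor product (add the indices $n$) and by duality (negate them). The new components of the differential are $\partial_r \otimes 1 + 1 \otimes \partial'_r$ on a tensor product and $\partial_r^\vee$ on a dual, with the usual signs. Taking $r = 0,1$, we see that $\pi_{12}^* B \otimes \pi_{23}^* B'$ is a convolution of the total complex of $\pi_{12}^* C \otimes \pi_{23}^* C'$, and that $B^\vee$ is a convolution of $C^\vee$. It remains to apply $\pi_{13*}$ and $- \otimes \omega_Y[\dim Y]$ respectively. These are exact functors, so they preserve convolutions.
\end{proof}

\begin{Lemma}\label{lem:oneterm}
If a complex of kernels $C$ is homotopy equivalent to a kernel $M$ placed in degree zero, then every convolution $B$ of $C$ is isomorphic to $M$.
\end{Lemma}
\begin{proof}
For any object $U$, the triangles (\ref{eq:conv}) give a spectral sequence
$$E^1_{n,k} = \Hom(U, C_n[k]) \Longrightarrow \Hom(U, B[k-n]).$$
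It has finitely many non-zero columns, it is natural in $U$, and its first differential is induced by that of $C$. Since $C \simeq M$, the term $E^2_{n,k}$ is $\Hom(U, M[k])$ if $n = 0$ and is zero otherwise. So $\Hom(U,B) \cong \Hom(U,M)$ naturally in $U$, and $B \cong M$ by the Yoneda lemma.
\end{proof}

Now consider a geometric action. For $\l_i \ge 0$ let $\Theta_i \1_\l$ be the Rickard complex (\ref{eq:rickard}). For $\l_i < 0$ let $\Theta_i \1_\l$ be the Rickard complex shifted by $\Sigma^{-\l_i} \la \l_i \ra$. Its term in degree $b$ is then $\E_i^{(b)} \F_i^{(\l_i + b)} \1_\l \la -b \ra$, which is isomorphic to (\ref{eq:terms}) by (\ref{eq:EF}). By Theorem \ref{thm:inv}, $\Theta_i$ is of Rickard type at $i$. Both $\Sigma$ and $\la 1 \ra$ shift a convolution by $[1]$, so $\sT_i(\l)$ is a convolution of $\Theta_i \1_\l$ for every $\l$.

By Lemma \ref{lem:product}, $\sT_i * (\sT_i)_R$ and $(\sT_i)_R * \sT_i$ are convolutions of $\Theta_i \Theta_i^{-1}$ and $\Theta_i^{-1} \Theta_i$. By Lemma \ref{lem:oneterm} both are the identity kernel $\O_\Delta$. Thus $\sT_i$ is invertible and $\sT_i^{-1}$ is a convolution of $\Theta_i^{-1}$.

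If $i,j$ are joined, Lemma \ref{lem:product} now shows that
$$\sT_j^{-1} * \sT_i^{-1} * \sT_j^{-1} * \sT_i * \sT_j * \sT_i \quad \text{is a convolution of} \quad \Theta_j^{-1} \Theta_i^{-1} \Theta_j^{-1} \Theta_i \Theta_j \Theta_i.$$
The complex on the right is homotopy equivalent to the identity by Theorem \ref{thm:formal}. So the kernel on the left is $\O_\Delta$ by Lemma \ref{lem:oneterm}, which is the braid relation. If $i,j$ are not joined, the same argument applies to $\Theta_i^{-1} \Theta_j^{-1} \Theta_i \Theta_j$. Theorem \ref{thm:main} is proved.

\begin{Remark}\label{rem:equiv}
In the $\k^\times$-equivariant setting of \cite[Section 2.4]{CK}, which is the one used for cotangent bundles of partial flag varieties, take $\la 1 \ra = [1]\{-1\}$. Steps 1 to 4 are unchanged, and Lemma \ref{lem:product} holds with equivariant vector bundles \cite{T}. The only difference is that the convolution of $\Theta_i \1_\l$ is now $\sT_i(\l)\{\max(0, -\l_i)\}$. Starting from a weight $\l$, both sides of the braid relation meet the three values $\l_i$, $\l_i + \l_j$, $\l_j$, and both sides of the commutation relation meet $\l_i$, $\l_j$. So these twists cancel.
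\end{Remark}

\section{Braiding via strong categorical $\g$ actions}

Theorem \ref{thm:formal} also applies to actions of the 2-categories of Khovanov-Lauda \cite{KL} and Rouquier \cite{R}. It gives the braid relations in the homotopy category, which is the form in which \cite[Theorem 6.3]{CK} is used in \cite{C, CLS}.

\begin{Theorem}\label{thm:strong}
Let $\K$ be a naive $\g$ action. Suppose that, for each $i$ separately, the $\E_i^{(r)}$ and $\F_i^{(r)}$ come from representations of the 2-category of $\sl_2$ along the $\alpha_i$-strings. Then the Rickard complexes satisfy the braid relations up to homotopy equivalence. In particular this holds for every integrable graded 2-representation of $\g$ on a 2-category satisfying {\rm (A1)}, where integrable means {\rm (A2)}.
\end{Theorem}
\begin{proof}
The Rickard complexes are invertible by \cite[Theorem 5.13]{V}. After the shift made in Step 5 they are of Rickard type, so Theorem \ref{thm:formal} applies. As in Remark \ref{rem:equiv}, the total shift is the same on both sides of each relation.
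\end{proof}

\begin{Remark}
No 2-morphism $\E_i \E_j \to \E_j \E_i \la 1 \ra$ enters this proof, and hence no quiver Hecke relation between distinct vertices. On the other hand, Lemma \ref{lem:product} was proved only for Fourier-Mukai kernels. For strong actions on other triangulated categories, our argument gives the braid relations between convolutions only when the analogue of that lemma is available.
\end{Remark}

\end{document}
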